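\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Commuting elements and classifying spaces at a prime]{The space of commuting elements in a Lie group and maps between classifying spaces at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R37, 57T10}
\keywords{space of commuting elements, Lie group, classifying space, mod $p$ cohomology}

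\begin{document}

\begin{abstract}
Let $G$ be a compact connected Lie group, and let $\Theta\colon\Hom(\Z^m,G)_0\to\map_*(B\Z^m,BG)_0$ be the map given by the classifying space functor. Kishimoto, Takeda and Tsutaya, and then Takeda, determined when $\Theta$ is surjective in rational cohomology. We determine when it is surjective in mod $p$ cohomology, for every $m$, every prime $p$ and every $G$ whose fundamental group has no $p$-torsion. The answer differs from the rational one even at some primes not dividing the order of the Weyl group. For each classical group, with no restriction on the fundamental group, we also find the exact set of primes at which $\Theta$ is surjective for all $m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with Weyl group $W$. A homomorphism $\Z^m\to G$ is a commuting $m$-tuple in $G$, and passing to classifying spaces gives a map
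\[
\Theta\colon\Hom(\Z^m,G)_0\to\map_*(B\Z^m,BG)_0
\]
between the components of the trivial maps. In terms of the trivial $G$-bundle over the $m$-dimensional torus, $\Theta$ is the inclusion of flat connections into all connections, both taken modulo based gauge transformations. So $\Theta$ is surjective in cohomology exactly when every characteristic class of families of flat connections can be defined without using flatness.

Over $\Q$ this is understood. Surjectivity for $m=2$ goes back to Atiyah and Bott \cite{AB}. Kishimoto, Takeda and Tsutaya \cite[Theorems 1.2 and 1.5]{KTT} proved surjectivity for all $m$ when $G=U(n),SU(n),Sp(n),SO(2n+1)$, and disproved it for $m\ge3$ and $G=SO(2n)$ with $n\ge4$. Takeda \cite{Ta} added the exceptional groups: for $m\ge3$, the map $\Theta$ is rationally surjective if and only if all simple factors of $G$ are of type $A$, $B$, $C$ or $G_2$.

Less is known for other coefficients. For $m=2$ and $G=U(n)$, Gritschacher \cite{Gr} proved integral surjectivity in equivariant cohomology, and computed the ordinary cohomology in characteristic prime to $n!$. Gritschacher and Hone \cite{GH} showed that for $m\ge2$, the torsion primes of $\Hom(\Z^m,G)_0$ are the prime divisors of $|W|$. This leads to:

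\begin{question}
For which $G$, $m$ and $p$ is $\Theta$ surjective in mod $p$ cohomology?
\end{question}

The map $\Theta$ is a homotopy equivalence for $m=1$, and the map for $m$ is a retract of the map for $m+1$. So the question asks for the number
\[
s_p(G)=\sup\{m\mid\Theta\text{ is surjective in mod $p$ cohomology}\}\in\{1,2,\ldots,\infty\}.
\]
We will prove:

\begin{theorem}\label{main 1}
Let $G$ be a compact connected Lie group such that $\pi_1(G)$ has no $p$-torsion. If $p$ divides $|W|$, then $s_p(G)=1$. If $p$ does not divide $|W|$, then $s_p(G)$ is the infimum of the following numbers over the simple factors of $G$:
\[
\begin{array}{cl}
2&\text{for types }D_n\ (n\ge4),\ F_4,\ E_6,\ E_7,\ E_8,\\
3&\text{for types }B_n,\ C_n\text{ with }p\le 2n-3,\\
\infty&\text{for types }B_n,\ C_n\text{ with }p\ge 2n-1,\text{ and for types }A_n,\ G_2.
\end{array}
\]
Moreover, $\Theta$ is surjective with $\Zp$-coefficients for all $m\le s_p(G)$.
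\end{theorem}

For the classical groups we can treat all primes, and obtain the optimal form of \cite[Theorem 1.2]{KTT} with respect to the coefficient field.

\begin{theorem}\label{main 2}
Let $G$ be a classical group. Then $\Theta$ is surjective in mod $p$ cohomology for all $m$ if and only if
\[
\begin{array}{ll}
p>n&\text{for }G=U(n),SU(n),\\
p\ge\max\{3,2n-1\}&\text{for }G=Sp(n),\\
p\ge 2n-1&\text{for }G=SO(2n+1),\\
p\ge 2n-1\text{ and }n\le3&\text{for }G=SO(2n).
\end{array}
\]
\end{theorem}

We add three remarks. First, inverting $|W|$ removes all torsion from the cohomology of $\Hom(\Z^m,G)_0$, but it does not restore the rational answer. For instance, $5$ does not divide the order of the Weyl group of $Sp(4)$, and yet $s_5(Sp(4))=3$.

Second, a failure of surjectivity over $\Q$ does not formally imply a failure over $\F_p$, because the mapping space can have torsion. We therefore locate the rational failure in a low degree. This also gives a proof by hand of Takeda's result for $F_4,E_6,E_7,E_8$.

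Third, the hypothesis on $\pi_1(G)$ in Theorem \ref{main 1} is automatic when $p\nmid|W|$. It cannot be dropped, since $s_2(SO(3))=\infty$. We show that $s_2(SO(n))\le10$ for $n=4,5,6$ and $s_2(SO(n))=1$ for $n\ge7$, but we do not determine $s_p(G)$ for every $G$ with $p$-torsion in $\pi_1(G)$.

\section{The map $\Phi$}

We write $X_m=X_m(G)=\Hom(\Z^m,G)_0$ and $M_m=M_m(G)=\map_*(B\Z^m,BG)_0$. Both spaces have homology of finite type. Let $T$ be a maximal torus of $G$, let $G'$ be the commutator subgroup of $G$, and define
\[
\Phi\colon G/T\times T^m\to X_m,\qquad(gT,g_1,\ldots,g_m)\mapsto(gg_1g^{-1},\ldots,gg_mg^{-1}).
\]
Baird \cite{Ba} proved the following for fields, and the case of $\Zp$ follows.

\begin{theorem}\label{Baird}
If $p\nmid|W|$, then $\Phi^*\colon H^*(X_m)\to H^*(G/T\times T^m)^W$ is an isomorphism with coefficients in $\Q$, $\F_p$ or $\Zp$. In particular, $H^*(X_m;\Zp)$ is torsion free.
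\end{theorem}

A weight $\chi$ of $T$ gives classes $x_\chi\in H^2(G/T)$ and $y^1_\chi,\ldots,y^m_\chi\in H^1(T^m)$. Let $t_1,\ldots,t_m$ be the standard basis of $H^1(B\Z^m)$. For $I\subset[m]=\{1,\ldots,m\}$, let $y_\chi^I$ and $t_I$ be the ordered products over $I$. By \cite[Sections 2 and 3.2]{KTT}, the $G$-bundle over $G/T\times T^m\times B\Z^m$ classified by the adjoint of $\Theta\circ\Phi$ reduces to $T$, and the line bundle of $\chi$ has first Chern class
\begin{equation}\label{c1}
x_\chi+y_\chi^1t_1+\cdots+y_\chi^mt_m.
\end{equation}
The algebra $H^*(M_m;\Q)$ is freely generated by the K\"unneth components of positive degree of the generators of $H^*(BG;\Q)$ \cite[Proposition 3.6]{KTT}. Hence the image of $\Phi^*\Theta^*$ over $\Q$ is generated by the coefficients of the $t_I$ in
\begin{equation}\label{polar}
f(x+y^1t_1+\cdots+y^mt_m),
\end{equation}
where $f$ runs over the basic invariants of $W$.

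The \emph{coroot integers} $n_0,\ldots,n_r$ of a simple group of rank $r$ are $n_0=1$ and the coefficients of the coroot of the highest root in the simple coroots. By Borel \cite{Bo}, $H^*(G;\Z)$ has no $p$-torsion if $\pi_1(G)$ has none and $p$ divides no coroot integer of a simple factor. In that case $H^*(G/T;\Zp)$ is generated in degree two. This applies whenever $p\nmid|W|$. By Bott \cite{Bt}, the cohomology of the loop space component $\Omega_0G$ is torsion free and concentrated in even degrees.

We end this section with three reductions.

\begin{lemma}\label{Nakayama}
Let $p\nmid|W|$, and let $f\colon X_m\to Y$ be a map. If $f$ is surjective in $H^k(-;\Zp)$, then it is surjective in $H^k(-;\F_p)$. The converse holds if $H^k(Y;\Zp)\to H^k(Y;\F_p)$ is onto.
\end{lemma}

\begin{proof}
We have $H^k(X_m;\F_p)=H^k(X_m;\Zp)/p$, so Nakayama's lemma applies.
\end{proof}

\begin{lemma}\label{lift}
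Suppose that for $0\le j<m$, the mod $p$ and rational Betti numbers of $\Omega_0^jG$ agree in degrees $\le k$. Then $H^k(M_m;\Zp)\to H^k(M_m;\F_p)$ is onto.
\end{lemma}

\begin{proof}
The skeleta of the torus express $M_m$ as a tower of principal fibrations with fibers $(\Omega_0^{j-1}G)^{\binom mj}$ for $1\le j\le m$. The fibers are connected because the suspension of a torus splits into spheres. So the mod $p$ Betti numbers of $M_m$ are bounded by those of the product of the fibers, while the rational ones are equal to those of this product. Thus $\dim H^k(M_m;\F_p)=\dim H^k(M_m;\Q)$, and the universal coefficient theorem gives the claim.
\end{proof}

\begin{lemma}\label{factors}
If $p\nmid|W|$, then surjectivity of $\Theta$ over $\F_p$ or $\Zp$ depends only on the Lie algebra of $G$, and it holds if and only if it holds for each simple factor.
\end{lemma}

\begin{proof}
The group $G$ is covered by the product of $Z(G)_0$ and the universal cover $\widetilde{G'}$. The degree of this covering divides $|Z(\widetilde{G'})|$, which divides $|W|$. So the covering induces a $p$-local equivalence on $M_m$, and by Theorem \ref{Baird}, an isomorphism on the cohomology of $X_m$. The map $\Theta$ respects products, and it is a homotopy equivalence for a torus \cite[Lemma 3.4]{KTT}. The K\"unneth formula finishes the proof.
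\end{proof}

\section{Cohomology away from the order of the Weyl group}

In this section we assume $p\nmid|W|$, and we identify $H^*(X_m;\Zp)$ with the ring of invariants in Theorem \ref{Baird}.

\subsection{Cohomology generators}

Let $G$ be $SU(n)$, $Sp(n)$, $SO(2n+1)$ or $G_2$, and put $h=n,2n,2n,6$, respectively. Then the rank of $G$ is less than $p$, and $h<2p$. Let $\rho$ be the standard complex representation of $G$, which is $7$-dimensional for $G_2$, and set
\[
P(a,I)=\sum_\chi x_\chi^ay_\chi^I\qquad(a\ge0,\ \emptyset\ne I\subset[m]),
\]
where $\chi$ runs over the weights of $\rho$. The next lemma is a $p$-local form of the classical theorems on polarizations (see \cite{Hu}). Its rational counterparts are in \cite{KT1,Ta}.

\begin{lemma}\label{generators}
The algebra $H^*(X_m;\Zp)$ is generated by the $P(a,I)$ with $a+|I|\le h$.
\end{lemma}

\begin{proof}
It is enough to prove this over $\overline{\F}_p$. For vector variables $v_j\in\pi_1(T)\otimes\overline{\F}_p$, consider the multilinear forms $P_J=\sum_\chi\prod_{j\in J}\chi(v_j)$. Every multihomogeneous part of $H^*(G/T\times T^m)$ is an equivariant quotient of a tensor power of $H^1(T)$, and taking invariants is exact. Under these quotient maps, a multilinear product of forms $P_J$ goes to zero or, up to sign, to a product of classes $P(a,I)$ with $a+|I|=|J|$. So it suffices to show that each invariant multilinear form is a polynomial in the $P_J$ with $|J|\le h$.

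For $\mathfrak S_n$ acting on $\overline{\F}_p^{\,n}$, the invariant multilinear forms are spanned by
\[
\sum_{i_1,\ldots,i_s\text{ distinct}}\ \prod_{l=1}^s\prod_{j\in J_l}v_{j,i_l}
=\sum_{\sigma\in\mathfrak S_s}\mathrm{sgn}(\sigma)\prod_{c}P_{J_c}.
\]
Here $J_1,\ldots,J_s$ is a partition of the variables, $c$ runs over the cycles of $\sigma$, and $J_c=\bigcup_{l\in c}J_l$. For $s=n+1$ the left side vanishes, and $P_{J_1\cup\cdots\cup J_s}$ has coefficient $\pm n!$ on the right. Thus $P_J$ is decomposable for $|J|>n$. Restricting to vectors of coordinate sum zero gives the case of $SU(n)$. For $Sp(n)$ and $SO(2n+1)$, the same argument works with all $|J_l|$ even and with $P_J/2$ in place of $P_J$.

For $G_2$, choose coordinates $z,\bar z$ in which the nonzero weights of $\rho$ are $\zeta^iz+\zeta^{-i}\bar z$, where $\zeta$ has order $6$. Then $W$ is generated by the rotation $(z,\bar z)\mapsto(\zeta z,\zeta^{-1}\bar z)$ and the swap of $z$ and $\bar z$. Put $z_j=z(v_j)$ and $z_J=\prod_{j\in J}z_j$, and likewise for $\bar z$. The rotation invariant multilinear forms are polynomials in
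\[
g^\pm_{ij}=z_i\bar z_j\pm\bar z_iz_j,\qquad f_J^\pm=z_J\pm\bar z_J\quad(|J|=6),
\]
and the $W$-invariant ones are spanned by the monomials with an even number of minus signs. We have
\begin{gather*}
g^-_{ij}g^-_{kl}=g^+_{il}g^+_{jk}-g^+_{ik}g^+_{jl},\qquad
g^-_{ij}f^-_{K\cup k}=g^+_{jk}f^+_{K\cup i}-g^+_{ik}f^+_{K\cup j},\\
f_J^-f_K^-=f_J^+f_K^+-2(z_J\bar z_K+\bar z_Jz_K).
\end{gather*}
By the first identity, a swap invariant polynomial in the $g^\pm$ is a polynomial in the $g^+$. This applies to $z_J\bar z_K+\bar z_Jz_K$, so the $g^+$ and $f^+$ generate. It also applies to $P_J-6f_J^+$ for $|J|=6$. Since $P_{\{i,j\}}=6g^+_{ij}$, we are done.
\end{proof}

\subsection{Types $A$, $B$, $C$ and $G_2$}

We keep $G$ and $\rho$ as above. The K\"unneth components used in \cite{KTT} give multiples of the $P(a,I)$ which are too divisible for our purpose. So we take K\"unneth components in $K$-theory first, as Gritschacher \cite{Gr} does for commuting pairs in $U(n)$. Let $U$ be the infinite unitary group.

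\begin{proposition}\label{K}
The image of $H^*(M_m(U);\Zp)\to H^*(X_m;\Zp)$, induced by $\Theta$ and $\rho$, is the subalgebra generated by the classes
\[
\frac{(a+k-1)!}{a!}P(a,I)\qquad(a\ge0,\ \emptyset\ne I\subset[m],\ k=\lceil|I|/2\rceil).
\]
\end{proposition}

\begin{proof}
The group $\widetilde K^*(B\Z^m)$ has a basis whose Chern characters are the $t_I$ with $I\neq\emptyset$. Let $E_I$ be the corresponding K\"unneth components of the universal class on $M_m(U)\times B\Z^m$. By Bott periodicity they identify $M_m(U)$ with a product, which has one factor $U$ for each $I$ of odd cardinality and one factor $BU$ for each nonempty $I$ of even cardinality. By \eqref{c1}, $\mathrm{ch}(E_I)$ pulls back to $\pm\sum_aP(a,I)/a!$. Let $\mathrm{ch}^{d}$ denote the component of cohomological degree $d$.

The algebra $H^*(U;\Z)$ is generated by the classes $(j-1)!\,\mathrm{ch}^{2j-1}$. They pull back, up to sign, to the stated classes with $j=a+k$. The algebra $H^*(BU;\Z)$ is generated by the components of the total Chern class $c$, and
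\[
\log c=\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\mathrm{ch}^{2j}.
\]
So the components of $\log c$ pull back, up to sign, to the stated classes, again with $j=a+k$. Fix $i\in I$. The pullbacks of $c-1$ and $\log c$ lie in the ideal of $H^*(G/T\times T^m;\Q)$ generated by the $y^i_\chi$. The $p$-th power of this ideal is zero because the rank of $G$ is less than $p$. Thus each of the two pullbacks is a polynomial over $\Zp$ in the other, and their components generate the same $\Zp$-algebra.
\end{proof}

\begin{proposition}\label{positive}
The map $\Theta$ is surjective over $\Zp$ if $h\le p+1$ or $m\le3$.
\end{proposition}

\begin{proof}
Let $a+|I|\le h$, and suppose that $p$ divides $(a+k-1)!/a!$. Since $a+k-1<2p$, this means $a<p\le a+k-1$. Then $k\ge2$, so $|I|\ge k+1$ and $a+|I|\ge p+2$. This is impossible if $h\le p+1$, which is always the case for $SU(n)$ and $G_2$. For $Sp(n)$ and $SO(2n+1)$ with $m\le3$, it forces $|I|=3$ and $a=p-1$. Then $a+|I|$ is odd, so $P(a,I)=0$. Now apply Lemma \ref{generators} and Proposition \ref{K}.
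\end{proof}

\begin{proposition}\label{four}
Let $G=Sp(n)$ or $SO(2n+1)$ with $n<p\le2n-3$. Then $\Theta$ is not surjective in $H^{2p+2}(-;\F_p)$ for $m=4$.
\end{proposition}

\begin{proof}
Let $G_\infty=Sp$ or $SO$, accordingly. After localizing at $p$, the map $BG\to BG_\infty$ is $(4n+3)$-connected, so $M_4(G)\to M_4(G_\infty)$ is $(4n-1)$-connected. Since $p$ is odd, $BG_\infty\to BU$ has a $p$-local left homotopy inverse. As $2p+2\le4n-4$, the map $M_4(G)\to M_4(U)$ is therefore surjective in $H^{2p+2}(-;\F_p)$.

Suppose that $\Theta$ is surjective in this degree. The cohomology of $M_4(U)$ is torsion free, so by Lemma \ref{Nakayama}, the class $P=P(p-1,[4])$ lies in the subalgebra of Proposition \ref{K}. The generators of that subalgebra are multihomogeneous, and the only one with the multidegree of $P$ is $pP$. Thus $(1-cp)P$ is decomposable for some $c\in\Zp$, and $P$ is decomposable over $\Q$. But Kishimoto and Takeda \cite{KT1} proved that the $P(a,I)$ with $a+|I|$ even and at most $2n$ form a minimal generating set of $H^*(X_m;\Q)$; see \cite[Theorem 3.1]{KTT}. Since $p+3\le2n$, this is a contradiction.
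\end{proof}

\subsection{Types $D$, $E$ and $F$}

We first find the degree of a rational failure. In type $D$ we use the class of \cite[Section 3.4]{KTT}. In the exceptional types we follow Takeda \cite{Ta} in counting dimensions, but we count only $SL_3$-invariants.

\begin{lemma}\label{rational}
Let $m=3$, and let $G$ be simple of type $D_n$ $(n\ge4)$, $F_4$, $E_6$, $E_7$ or $E_8$. Then $\Theta$ is not surjective in rational cohomology of degree $2n-2$, $21$, $15$, $21$ or $33$, respectively.
\end{lemma}

\begin{proof}
We use real coefficients. We say that $H^{2k}(G/T)\otimes H^j(T^3)$ has \emph{weight} $k+j$ and \emph{$y$-degree} $j$. The coefficient of $t_I$ in \eqref{polar} has weight $\deg f$ and $y$-degree $|I|$.

In type $D_n$, use the standard coordinates and let $a$ be the sum of the $W$-translates of
\[
x_1\cdots x_{n-4}\,y^1_{n-3}y^2_{n-2}y^3_{n-1}y_n^1y_n^2y_n^3.
\]
The coefficient in $a$ of the displayed $y$-monomial is a positive multiple of $x_1\cdots x_{n-4}\ne0$, so $a\ne0$. The class $a$ has weight $n+2$ and $y$-degree $6$, and it is odd under the sign change of one coordinate. The standard basic invariants are even under this sign change, except for $x_1\cdots x_n$. So an odd element of weight $n+2$ in the image of $\Theta^*$ is a sum of products of a coefficient of \eqref{polar} for $f=x_1\cdots x_n$ and one for $f=\sum x_i^2$. Its $y$-degree is at most $3+2$. Thus $a$ is not in the image.

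Now let $G$ be exceptional. Put $V=H^1(T)$, and let $B$ be the graded span of the basic invariants, whose degrees are $d_1,\ldots,d_r$. The group $SL_3(\R)$ acts on $H^*(T^3)=\Lambda(V\otimes\R^3)$, and $\Lambda^3(V\otimes\R^3)^{SL_3}=S^3V$. So the $SL_3$-invariants of weight $k+3$ and $y$-degree $3$ in $H^*(X_3)$ form the space
\[
R_k=(H^{2k}(G/T)\otimes S^3V)^W\subset H^{2k+3}(X_3).
\]
By \eqref{polar}, the image of $\Theta^*$ is an equivariant quotient of the free graded commutative algebra on the spaces $B\otimes\Lambda^j\R^3$ for $j=1,2,3$. The $SL_3$-invariants of $y$-degree $3$ in this free algebra form $B\oplus(B\otimes B)\oplus S^3B$. Hence the image meets $R_k$ in dimension at most $u$, the dimension of the weight $k+3$ part of this sum:
\[
\begin{array}{c|l|c|c}
&d_1,\ldots,d_r&k&u\\\hline
F_4&2,6,8,12&9&1+1+1=3\\
E_6&2,5,6,8,9,12&6&1+0+1=2\\
E_7&2,6,8,10,12,14,18&9&1+3+1=5\\
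E_8&2,8,12,14,18,20,24,30&15&1+0+2=3
\end{array}
\]

It remains to show $\dim R_k>u$. Let $O\subset V$ be the set of long roots, with $(v,v)=2$, and let $A$ be the space of odd functions on $O$. Let $O'$ be the set of short roots for $F_4$, an orbit of minuscule weights for $E_6$ and $E_7$, and empty for $E_8$. Let $A'$ be the space of odd functions on $O'$, except that for $E_6$ it is the space of functions of sum zero.

For $w\ne\pm v$ we have $(v,w)^3=(v,w)$ in $O$, $(v,w)^3=\frac14(v,w)$ in $O'$ for $F_4$ and $E_7$, and $(v,w)^3=\frac13(v,w)-\frac2{27}$ in $O'$ for $E_6$. In each case the left side is the larger one for $w=v$. Using $(v^3,w^3)=(v,w)^3$, we obtain on each of $A$ and $A'$ an identity
\[
\Bigl|\sum_v\phi(v)v^3\Bigr|^2=c_1\Bigl|\sum_v\phi(v)v\Bigr|^2+c_2\sum_v\phi(v)^2
\]
with $c_1,c_2>0$. So $\phi\mapsto\sum\phi(v)v^3$ embeds both $A$ and $A'$ in $S^3V$. Let $A_0$ be the kernel of the surjection $A\to V$, $\phi\mapsto\sum\phi(v)v$. Since $(v,w)\in\{0,\pm1\}$ for $v\in O$ and $w\in O'$, the images of $A_0$ and $A'$ are orthogonal. Thus $S^3V$ contains $A_0\oplus A'$.

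For a $W$-module $N$, let $F_N=\sum_k\dim(H^{2k}(G/T)\otimes N)^Wq^k$. Then $\dim R_k$ is at least the coefficient of $q^k$ in $F_A+F_{A'}-F_V$, where $F_V=\sum_iq^{d_i-1}$. Put $\an{d}=1-q^d$. By Frobenius reciprocity, the series of the functions on an orbit is $\prod_i\an{d_i}$ times the Hilbert series of the invariants of the stabilizer. For odd functions on an orbit of roots, one takes those invariants which are odd under the reflection in the root. The stabilizers for $O$ have types $C_3,A_5,D_6,E_7$, and those for $O'$ have types $B_3,D_5,E_6$. This gives
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c|c}
&F_A&F_{A'}&\text{coefficient of }q^k\\\hline
F_4&q\frac{\an8\an{12}}{\an2\an4}&q\frac{\an8\an{12}}{\an2\an4}&2+2-0=4\\
E_6&q\frac{\an8\an9\an{12}}{\an2\an3\an4}&\frac{\an9\an{12}}{\an1\an4}-1&1+2-0=3\\
E_7&q\frac{\an{12}\an{14}\an{18}}{\an2\an4\an6}&\text{odd part of }\frac{\an{10}\an{14}\an{18}}{\an1\an5\an9}&4+3-1=6\\
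E_8&q\frac{\an{20}\an{24}\an{30}}{\an2\an6\an{10}}&0&4+0-0=4
\end{array}
\]
and so $\dim R_k\ge u+1$ in each case.
\end{proof}

\begin{proposition}\label{three}
For $G$ as in Lemma \ref{rational} and $m=3$, the map $\Theta$ is not surjective in mod $p$ cohomology.
\end{proposition}

\begin{proof}
We may assume that $G$ is simply-connected. Let $k_0$ be the degree in Lemma \ref{rational}. By Lemmas \ref{Nakayama} and \ref{lift}, it suffices to show that the mod $p$ and rational Betti numbers of $\Omega^2G$ agree in degrees $\le k_0$.

The Hopf algebra $H^*(\Omega G;\F_p)$ has Poincar\'e series $\prod_i(1-t^{2d_i-2})^{-1}$. By Borel's structure theorem, it is a tensor product of algebras $\F_p[u]$ and $\F_p[u]/(u^{p^s})$ with $|u|$ even. Suppose that all the relations $u^{p^s}$ have degree $\ge N$. Then the generators of degree $<N$ have the degrees $2d_i-2<N$. In total degrees $\le N-3$, the $E_2$-term $\mathrm{Tor}^{H^*(\Omega G)}(\F_p,\F_p)$ of the Eilenberg--Moore spectral sequence for $\Omega^2G$ is therefore exterior on generators of degrees $2d_i-3$, as is $H^*(\Omega^2G;\Q)$. So the Betti numbers agree in degrees $\le N-3$.

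We can always take $N=2p$. Since $p\nmid|W|$, we have $k_0\le2p-3$ except for
\[
F_4\ (p=5,7,11),\quad E_6\ (p=7),\quad E_7\ (p=11),\quad E_8\ (p=11,13,17).
\]
In these cases, Mimura and Toda \cite{MT} showed that $\mathcal P^1x_3$ is indecomposable, where $x_3$ generates $H^3(G;\F_p)$. The cohomology suspension is injective on indecomposables of odd degree \cite{Br}, so the generator $b$ of $H^2(\Omega G;\F_p)$ satisfies $b^p=\mathcal P^1b\ne0$. The Poincar\'e series shows that there is no other generator of degree $\le4$. So we can take $N=6p$, and $k_0\le6p-3$ in each case.
\end{proof}

\section{Commuting pairs}

This section treats $m=2$ and completes the proof of Theorem \ref{main 1}.

\subsection{The Yang--Mills stratification}

Take an elliptic curve $\Sigma$ as a model of $B\Z^2$. Let $\cM$ be the $G$-manifold of connections on $\Sigma\times G$ modulo based gauge transformations, in the usual Sobolev completions. It is weakly equivalent to $M_2$, and $\Theta$ corresponds to the inclusion $X_2\subset\cM$ of the flat connections. We use the following facts from \cite[Section 10]{AB} and \cite{D,Ra}; see also \cite{Tr}.

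The manifold $\cM$ is stratified by $G$-submanifolds $\cM_\mu$ of finite codimension, indexed by certain points $\mu$ of the closed Weyl chamber. There are finitely many strata of each codimension, and they can be ordered so that initial unions are open. The stratum $\cM_\mu$ deformation retracts equivariantly onto the Yang--Mills connections with curvature conjugate to $\mu$. In particular, the open stratum $\cM_0$ of semistable bundles deformation retracts onto $X_2$. A Yang--Mills connection in $\cM_\mu$ reduces canonically to the centralizer $L$ of $\mu$, and the normal space of $\cM_\mu$ at it is $H^1$ of the holomorphic bundle associated with the $L$-module $\bigoplus_{\beta(\mu)<0}\mathfrak g_\beta$.

\begin{proposition}\label{two}
If $p\nmid|W|$, then $\Theta$ is surjective over $\F_p$ and $\Zp$ for $m=2$.
\end{proposition}

\begin{proof}
We run the argument of \cite[Section 13]{AB} over $\F_p$. Fix $\mu\ne0$, put $Z=Z(L)_0$, and let $\beta$ be a root with $\beta(\mu)<0$. Choose a simple root $\alpha$ which is not a root of $L$ and has a nonzero coefficient $k$ in $\beta$. Let $\varpi_\alpha^\vee$ be its fundamental coweight, and put $f=|Z(\widetilde{G'})|$. Then $f\varpi^\vee_\alpha$ is a cocharacter of $Z$ on which $\beta$ takes the value $fk$. Both $f$ and $k$ divide $|W|$, so $\beta|_Z\ne0$ in $H^2(BZ;\F_p)$.

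The Borel construction $Y$ of $\cM_\mu$ is equivalent to that of the $L$-gauge group acting on the Yang--Mills $L$-connections of curvature $\mu$. The torus $Z$ is central in this group and acts trivially, so $BZ$ acts on $Y$. Under the coaction $H^*(Y)\to H^*(BZ)\otimes H^*(Y)$, which is an injective ring homomorphism, the Euler class $e$ of the normal bundle goes to $e_Z\otimes1$ plus terms of lower degree in $H^*(BZ)$. Here $e_Z$ is a product of classes $\beta|_Z$, so it is a nonzero polynomial. Comparing leading terms, we see that $e$ is not a zero divisor.

Hence the equivariant Gysin sequences of the strata split, and $H_G^*(\cM)\to H_G^*(X_2)$ is onto. By Theorem \ref{Baird} and the Serre spectral sequence, $H^*_G(X_2)\to H^*(X_2)$ is the map $H^*(BT\times T^2)^W\to H^*(G/T\times T^2)^W$, which is also onto. The composite factors through $H^*(\cM)$, which proves the claim over $\F_p$. The claim over $\Zp$ follows from Lemmas \ref{Nakayama} and \ref{lift}.
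\end{proof}

\subsection{Primes dividing a coroot integer}

Fix a simple normal subgroup $G_1$ of $G$, of rank $r$ and with coroot integers $n_0,\ldots,n_r$. Normalize the invariant inner product on its Lie algebra by $(\alpha^\vee,\alpha^\vee)=2$ for long roots $\alpha$. Friedman and Morgan \cite[Sections 3 and 4]{FM} described the minimally unstable bundles as follows.

\begin{theorem}\label{FM}
There is a long simple root $\alpha$ of $G_1$ with the following properties. The orthogonal projection $\mu$ of $\alpha^\vee$ onto $\R\varpi_\alpha^\vee$ indexes a stratum of complex codimension $r+1$. At a Yang--Mills connection in this stratum, all small nonzero normal deformations are semistable, and $\varpi_\alpha^\vee$ acts on the normal space with weights $n_0,\ldots,n_r$, up to sign.
\end{theorem}

This is proved for simple groups. It carries over to $G$, because the other factors do not contribute to the normal space and semistability is checked on the simple factors of the adjoint group.

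Let $\mathrm{hol}\colon\cM\to G/G'$ be the holonomy along the first circle of $\Sigma$ modulo $G'$, and put $\cN=\mathrm{hol}^{-1}(1)$ and $\cN_0=\cN\cap\cM_0$. If $G$ is semisimple, then $\cN=\cM$. Twisting by flat $Z(G)_0$-connections shows that $\mathrm{hol}$ is a fiber bundle with subbundles $\cM_0$ and $X_2$. So $\cN\cap X_2\to\cN_0$ is a weak equivalence.

Let $q\in H^4(BG;\Q)$ be the quadratic form which is $\frac12(\xi,\xi)$ on the Lie algebra of $G_1$ and zero on the complementary ideal. Evaluating $q$ on the universal bundle and integrating over $\Sigma$, we get $b=q/[\Sigma]\in H_G^2(\cM;\Q)$.

\begin{lemma}\label{disc}
Suppose that $v\in H_G^{2r+2}(\cN;\Zp)$ is divisible by $p$, restricts to zero in $H_G^{2r+2}(\cN\cap X_2;\Zp)$, and is rationally equal to $\pm n_0\cdots n_rb^{r+1}$. Then $s_p(G)=1$.
\end{lemma}

\begin{proof}
Take a Yang--Mills connection $A$ with structure group $L\cap G_1$ in the stratum of Theorem \ref{FM}. We represent normal vectors by harmonic forms. These take values in root spaces, so they do not change $\mathrm{hol}$. A small normal disc at $A$ thus gives a map $(D,\partial D)\to(\cN,\cN_0)$. It is equivariant for a cocharacter $\lambda=c\varpi_\alpha^\vee$ with $c>0$.

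Lift $v$ to $u\in H_G^{2r+2}(\cN,\cN_0;\Zp)$. Its pullback to $H_{S^1}^{2r+2}(D,\partial D;\Zp)$ is $\ell$ times the Thom class for some $\ell$. At the center of $D$ it restricts to $\pm\ell\prod_i(cn_it)$, where $t$ generates $H^2(BS^1)$. On the other hand, the Chern--Weil formula shows that $b$ restricts to $\pm(\lambda,\mu)t$. Since $\alpha$ is long,
\[
(\lambda,\mu)=c(\varpi_\alpha^\vee,\alpha^\vee)=c.
\]
Hence $\ell=\pm1$. Now forget the group action and reduce mod $p$. Then $u$ maps to zero in $H^*(\cN;\F_p)$, so it is the coboundary of a class on $\cN_0$, and this class takes the value $\pm1$ on $\partial D$. Therefore $[\partial D]\ne0$ in $H_{2r+1}(\cN_0;\F_p)$.

It remains to pass from $\cN$ to $\cM$. Choose a maximal torus of $L$ containing the holonomy of $A$ along the second circle. Its intersection with $G'$ is connected, so it has a subtorus $S$ which maps isomorphically onto $G/G'$. For $s\in S$, cut the bundle along the second circle and reglue it by the parallel automorphism $s$. This gives a family of Yang--Mills connections $A_s\in\cM_\mu$ with $\mathrm{hol}(A_s)=s$. Their small normal discs form an oriented disc bundle $\mathcal D\to S$ with a map $(\mathcal D,\partial\mathcal D)\to(\cM,\cM_0)$ over $G/G'$. The map
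\[
H_*(\cM_0;\F_p)\to H_*(\cM_0,\cM_0\setminus\cN_0;\F_p)\cong H_{*-\dim S}(\cN_0;\F_p)
\]
sends $[\partial\mathcal D]$ to $\pm[\partial D]$. So $[\partial\mathcal D]$ is nonzero in $\cM_0\simeq X_2$, while it bounds in $\cM$. Thus $\Theta$ is not injective in mod $p$ homology.
\end{proof}

We construct $v$ by decomposing the space of commuting pairs over the Weyl alcove. Decompositions of this kind were used in \cite{AGG,KT2} to compute homology.

\begin{proposition}\label{torsion}
If $\pi_1(G)$ has no $p$-torsion and $p$ divides $n_0\cdots n_r$, then $s_p(G)=1$.
\end{proposition}

\begin{proof}
The torsion subgroup of $\pi_1(G)$ is $\pi_1(G')$. It is enough to construct $v$ for the quotient of $G$ by its other simple normal subgroups, and to pull it back. The fundamental group of the commutator subgroup of this quotient is a quotient of $\pi_1(G')$. So we may assume that $G'=G_1$ and that $|\pi_1(G')|$ is prime to $p$.

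Then $BG'$ is $p$-locally $3$-connected, and $q|_{BG'}$ generates $H^4(BG';\Zp)$. By the Serre spectral sequence of $BG'\to BG\to B(G/G')$, this generator extends to a class $\tilde q\in H^4(BG;\Zp)$. Put
\[
\tilde b=\tilde q/[\Sigma]\in H^2_G(\cN;\Zp),\qquad v=n_0\cdots n_r\tilde b^{r+1}.
\]
Rationally, $\tilde q-q$ comes from $B(G/G')$. The universal $G/G'$-bundle over $\cN\times\Sigma$ is equivariantly pulled back along the projection of $\Sigma$ to the second circle. So $\tilde b=b$ rationally.

It remains to show that $v$ vanishes on $\cN\cap X_2$. There is a covering $\widehat G\to G$ with kernel $\pi_1(G')$ such that $\widehat G'$ is simply-connected. It induces a covering of $X_2$ of degree prime to $p$ \cite{Go}. By the transfer, we may assume that $G'$ is simply-connected. Then centralizers of elements of $G'$ are connected, and $\cN\cap X_2$ is the space of all commuting pairs $(g_1,g_2)\in G'\times G$.

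The element $g_1$ is conjugate to $\exp\xi$ for a unique point $\xi$ of the alcove, which is a simplex with vertices $\xi_0,\ldots,\xi_r$. Let $U_i\subset\cN\cap X_2$ be the open set on which the $i$-th barycentric coordinate of $\xi$ is nonzero, and let $C_i$ be the centralizer of $\exp\xi_i$ in $G$. When $\xi$ moves linearly to $\xi_i$, the centralizer of $\exp\xi$ can only grow. So $U_i$ deformation retracts equivariantly onto $G\times_{C_i}(\{\exp\xi_i\}\times C_i)$, whose Borel construction is the free loop space $LBC_i$.

On this retract, the universal bundle is pulled back from the second circle after passing to a finite cover of the first, since $\exp\xi_i$ has finite order. So $\tilde b|_{U_i}$ is a torsion class. The torsion subgroup of $H^2(LBC_i;\Z)$ is isomorphic to that of $H_1(LBC_i;\Z)=\pi_1(C_i)$. The latter is the quotient of the coroot lattice by the coroots of the extended Dynkin diagram other than the $i$-th, which is $\Z/n_i$. Thus $n_i\tilde b$ vanishes on $U_i$. Since the $U_i$ cover $\cN\cap X_2$, the product $v=\prod_i(n_i\tilde b)$ vanishes there, and Lemma \ref{disc} applies.
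\end{proof}

\subsection{Proof of Theorem \ref{main 1}}

We need the theorem of Gritschacher and Hone \cite[Theorem 1.2]{GH}, conjectured in \cite{KT2}.

\begin{theorem}\label{GH}
For $m\ge2$, the group $H^*(X_m;\Z)$ has $p$-torsion if and only if $p$ divides $|W|$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main 1}]
Suppose that $p$ divides $|W|$. If $p$ divides a coroot integer of a simple factor, then Proposition \ref{torsion} applies. Otherwise $H^*(G;\Z)$ has no $p$-torsion, so $H^*(M_2;\Zp)\to H^*(M_2;\F_p)$ is onto by Lemma \ref{lift}. If $\Theta$ were surjective mod $p$ for $m=2$, then $H^*(X_2;\Zp)\to H^*(X_2;\F_p)$ would be onto too. This contradicts Theorem \ref{GH}.

Suppose that $p\nmid|W|$. By Lemma \ref{factors}, it suffices to treat one simple group of each type. Types $D$, $E$ and $F$ follow from Propositions \ref{two} and \ref{three}, and the other types follow from Propositions \ref{positive} and \ref{four}.
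\end{proof}

\section{Orthogonal groups}

This section proves Theorem \ref{main 2}. What remains is the case $G=SO(n)$ and $p=2$.

\begin{proposition}\label{SO large}
For $n\ge7$, we have $s_2(SO(n))=1$.
\end{proposition}

\begin{proof}
Let $E$ be the complexified universal vector bundle over $\cM\times\Sigma$, and let $\theta$ be a unitary character of $\Z^2$. The $\bar\partial$-operators on $E\otimes\theta$ have a $G$-equivariant determinant line bundle over $\cM$ with a canonical invariant section. This section vanishes at $\rho\in X_2$ exactly when $\theta$ occurs in the complexification of $\rho$. The equivariant first Chern class $\delta$ does not depend on $\theta$, and rationally $\delta=\pm\mathrm{ch}^4(E)/[\Sigma]=\pm2b$. If $\theta^2=1$, the operators are skew-symmetric. Then the line bundle and its section have canonical square roots, the Pfaffians \cite{Fr}. In particular, $\delta$ is divisible by $2$.

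Let $r$ be the rank. We choose $r+1$ characters, distinct up to inversion: the three characters of order two, the trivial character if $n$ is even, and $s$ characters with $\theta^2\ne1$. Then $s=r-2$ for odd $n$ and $s=r-3$ for even $n$, so $s\ge1$ and $2^s=n_0\cdots n_r$. Take the Pfaffian line bundle for each chosen $\theta$ with $\theta^2=1$, and the determinant line bundle for the others. Let $v$ be the equivariant Euler class of their sum. It is divisible by $2$, and rationally it is $\pm2^sb^{r+1}$.

Every $\rho\in X_2$ is conjugate into $T$. So its characters are $\theta_1^{\pm1},\ldots,\theta_r^{\pm1}$, together with the trivial one if $n$ is odd. Hence the $r+1$ sections have no common zero on $X_2$, and $v$ vanishes there. Now apply Lemma \ref{disc}.
\end{proof}

From now on, (co)homology has coefficients in $\F_2$. For both $SO(3)$ and $SU(2)$, the space $G/T\times_WT^m$ is $Y_m=S^2\times_{\pm1}(S^1)^m$. It is the fiber product of $m$ copies of the projective bundle of $\R\oplus\gamma$ over $\R P^2$, where $\gamma$ is the tautological line bundle. So
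\[
H^*(Y_m)=\F_2[w,a_1,\ldots,a_m]/(w^3,\ a_i^2+wa_i),
\]
where $a_i$ is pulled back from the $i$-th factor of $SO(3)^m$. Each $c\in\{\pm1\}^m$ gives a section $s_c\colon\R P^2\to Y_m$, and $s_c^*(a_i)$ is $0$ for $c_i=1$ and $w$ for $c_i=-1$. The space $X_m(SO(3))$ is obtained from $Y_m$ by collapsing the section $s_1=s_{(1,\ldots,1)}$ to a point. The space $X_m(SU(2))$ is obtained by collapsing each section $s_c$ to its own point.

\begin{proposition}\label{SO3}
We have $s_2(SO(3))=\infty$.
\end{proposition}

\begin{proof}
The reduced cohomology of $X_m(SO(3))$ is the kernel of $s_1^*$, which is the ideal $(a_1,\ldots,a_m)$. Since $w^ja_i=a_i^{j+1}$, it lies in the subalgebra generated by the $a_i$. The inclusion $X_m(SO(3))\to SO(3)^m$ factors through $\Theta$ up to homotopy, so the $a_i$ are in the image of $\Theta^*$.
\end{proof}

A neighborhood of $(-1,\ldots,-1)$ in $X_m(SU(2))$ is the cone $C_m$ of commuting $m$-tuples in $\mathfrak{su}(2)$. A nonzero such tuple spans a line, and this defines an equivariant map from the link of $C_m$ to $\R P^2$. Let $Q$ be the unreduced suspension of $\R P^2$. Collapsing the complement of the neighborhood, we obtain $\kappa\colon X_m(SU(2))\to Q$.

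\begin{lemma}\label{classes}
There are classes $\eta\in H_2(X_8(SU(2)))$ and $\sigma\in H_3(X_3(SU(2)))$ such that $\kappa_*\eta\ne0$, $\kappa_*\sigma\ne0$ and $\Theta_*\eta=0$.
\end{lemma}

\begin{proof}
For $j=1,2$ there is an exact sequence
\[
H_{j+1}(X_m(SU(2)))\to\bigoplus_cH_j(\R P^2)\to H_j(Y_m),
\]
and the component of the first map at $c=(-1,\ldots,-1)$ is $\kappa_*$. If $j<m$, then $\sum_cs_{c*}[\R P^j]=0$, because each monomial of degree $j$ in $H^*(Y_m)$ omits some $a_i$. Taking $(j,m)=(2,3)$ gives $\sigma$. Taking $(j,m)=(1,8)$ gives a class $\eta_0$ with $\kappa_*\eta_0\ne0$. Since $X_8(SU(2))$ is simply-connected \cite{GPS}, $\eta_0$ comes from $\pi_2$.

Let $e_i$ be the self-map of $X_8(SU(2))$ or $M_8(SU(2))$ induced by the projection of $\Z^8$ which kills the $i$-th basis vector. Put $\eta=\prod_{i=1}^8(1-e_{i*})\eta_0$. Since $\kappa\circ e_i$ is constant, $\kappa_*\eta=\kappa_*\eta_0$. On
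\[
\pi_2(M_8(SU(2)))=\bigoplus_{\emptyset\ne I\subset[8]}\pi_{|I|+1}(S^3),
\]
the operator $\prod_i(1-e_{i*})$ is the projection onto the summand $I=[8]$. This summand is $\pi_9(S^3)=\Z/3$ \cite{To}, so $\Theta_*\eta=0$ in mod $2$ homology.
\end{proof}

\begin{proposition}\label{SO small}
For $n=4,5,6$, we have $s_2(SO(n))\le10$.
\end{proposition}

\begin{proof}
Put $G=SO(n)$, $H=SO(n-4)$ and $K=SO(4)\times H$. Use the covering $SU(2)\times SU(2)\to SO(4)$, with the first factor on eight generators of $\Z^{11}$ and the second on the other three. This defines
\[
f\colon X_8(SU(2))\times X_3(SU(2))\times H^{11}\to X_{11}(G).
\]
Let $z=f_*(\eta\times\sigma\times[H^{11}])$. Then $\Theta_*z=0$ by Lemma \ref{classes} and naturality. We show that $z\ne0$.

Let $\epsilon=(-1,\ldots,-1)\in SO(4)^{11}$, and choose $\theta\in H^{11}$, with $\theta^2\ne1$ if $n=6$. For $n\ge5$, let $\tau\in G$ change the signs of the fourth and fifth coordinates. It interchanges the two summands of $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. The stabilizer $K'$ of $(\epsilon,\theta)$ is $K$ for $n=4,6$, and $K\cup\tau K$ for $n=5$. A commuting tuple near the orbit of $(\epsilon,\theta)$ preserves the $4$-plane spanned by its joint eigenspaces with eigenvalues near $\epsilon$. So the orbit has a neighborhood $G\times_{K'}(C_{11}\times C_{11}\times\R^d)$, where $d=\dim H^{11}$. Collapsing as in the definition of $\kappa$, we get a map
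\[
\pi\colon X_{11}(G)\to G_+\wedge_{K'}F,\qquad F=Q\wedge Q\wedge S^d.
\]

The fiber inclusion $i\colon F\to G_+\wedge_KF$ is injective in homology. Indeed, every class in $H^*(\R P^2)$ extends to an $SO(3)$-equivariant class, so every class in $\widetilde H^*(F)$ extends to a $K$-equivariant class. Put $x=\kappa_*\eta\otimes\kappa_*\sigma\otimes[S^d]$ and $x'=\kappa_*\sigma\otimes\kappa_*\eta\otimes[S^d]$. Then $i_*x\ne0$ and $i_*(x+x')\ne0$.

The $SO(4)$-part of a tuple in the image of $f$ has four characters of the form $(\phi^{\pm1},\psi^{\pm1})$ on $\Z^8\times\Z^3$. If one of them is $\epsilon$, then all are. So the preimage under $f$ of the orbit of $(\epsilon,\theta)$ is a single point for $n=4,5$. For $n=6$ it consists of two points, whose images $(\epsilon,\theta^{\pm1})$ are conjugate by $\tau$. Near these points, $\pi\circ f$ is given by $\kappa\wedge\kappa$ and the collapse of $H^{11}$ onto $S^d$, followed by $\tau$ in the case of $\theta^{-1}$.

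It follows that $\pi_*z=i_*x$ for $n=4$, and $\pi_*z=i_*(x+x')$ for $n=6$. For $n=5$, the class $\pi_*z$ is the image of $x$ under the fiber inclusion, and its transfer along the double covering $G/K\to G/K'$ is $i_*(x+x')$. In each case $z\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
For $G=SO(n)$ with $n\ge3$ and $p=2$, combine Propositions \ref{SO large}, \ref{SO3} and \ref{SO small}. In all other cases $\pi_1(G)$ has no $p$-torsion, and Theorem \ref{main 1} applies. Here $SO(4)$ and $SO(6)$ have types $A_1\times A_1$ and $A_3$.
\end{proof}

\end{document}
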